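\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{A short elementary proof for\\ compatible powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Hu and Yang proved that every large $n$-vertex graph with minimum degree at least $(\frac{k}{k+1}+\gamma)n$ and a $\mu n$-bounded incompatibility system contains a compatible $k$-th power of a Hamilton cycle, where $\mu=\mu(k,\gamma)>0$. We give a short, self-contained and largely greedy proof. It uses no regularity lemma, and neither the Hajnal--Szemer\'edi theorem nor the P\'osa--Seymour theorem. It also shows that $\mu$ can be taken polynomial in $\gamma$.
\end{abstract}

\section{Introduction}

An \emph{incompatibility system} over a graph $G$ declares certain pairs of edges with a common vertex to be \emph{incompatible}. It is \emph{$\Delta$-bounded} if, for every vertex $v$ and every edge $e$ at $v$, at most $\Delta$ edges at $v$ are incompatible with $e$. A subgraph is \emph{compatible} if it contains no incompatible pair. The \emph{$k$-th power} of a cycle joins all pairs of vertices at distance at most $k$ on the cycle.

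\begin{theorem}\label{main}
For every integer $k\ge1$ there is $C=C(k)$ such that the following holds for every $0<\gamma<\frac1{k+1}$ and all $n\ge n_0(k,\gamma)$. If $G$ has $n$ vertices and $\delta(G)\ge(\frac{k}{k+1}+\gamma)n$, then for every $\gamma^{C}n$-bounded incompatibility system, $G$ contains a compatible $k$-th power of a Hamilton cycle.
\end{theorem}

For $\gamma\ge\frac1{k+1}$ no graph satisfies the degree condition, so Theorem~\ref{main} contains the main theorem of Cheng, Hu and Yang~\cite{CHY}.

\paragraph{Previous results.}
Without incompatibilities, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that $\delta(G)\ge\frac{k}{k+1}n$ suffices for large $n$, as conjectured by P\'osa and Seymour. Regularity-free proofs in that setting include those of Levitt, S\'ark\"ozy and Szemer\'edi~\cite{LSS} for $k=2$, and of Wang and Wei~\cite{WW} for the asymptotic statement and all $k$. The latter uses Nikiforov's theorem on blow-ups.

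With incompatibilities, Krivelevich, Lee and Sudakov~\cite{KLS} treated $k=1$, for $\delta(G)\ge n/2$ and $10^{-16}n$-bounded systems. Behague, Di Braccio, Granet and Lo~\cite{BDGL} improved the constant to $1/8$ when $\delta(G)\ge(\frac12+\gamma)n$. For $k\ge2$, Cheng, Hu and Yang~\cite{CHY} proved Theorem~\ref{main} with some $\mu(k,\gamma)>0$ in place of $\gamma^C$, and their construction shows that $\mu\le2\gamma$ is necessary for small $\gamma$. Theirs is the only earlier proof we know. It applies the regularity lemma three times, which makes $1/\mu$ of tower type. It also uses the Hajnal--Szemer\'edi theorem, a connecting lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi, a counting lemma for compatible subgraphs from~\cite{HLWY}, and Janson's inequality.

\paragraph{What is new.}
The proof below is new, as is the polynomial bound for $k\ge2$. The only result we quote is Hoeffding's inequality. There are three simplifications.
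\begin{enumerate}
\item One hereditary condition on small vertex sets, \emph{cleanness}, handles all incompatibilities. Every clean path can be extended, so we need not keep track of which ends are extendable. The absorbing path can then be built greedily, one vertex at a time.
\item A \emph{staircase} of random blocks lets us cover the graph greedily by few paths (Lemma~\ref{cover}). This replaces the combination of regularity and the Hajnal--Szemer\'edi theorem.
\item A short induction connects any two paths using $k(k+1)$ vertices (Lemma~\ref{walks}).
\end{enumerate}

\paragraph{Ideas taken from elsewhere.}
The absorption method and the pruning argument in Lemma~\ref{long} come from R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Both are used in~\cite{CHY}, which we also follow in absorbing only reservoir vertices. Our heavy pairs are a version of the correlated pairs of~\cite{KLS}. Lemma~\ref{walks} streamlines an induction of Dudek, Reiher, Ruci\'nski and Schacht~\cite[Lemma~4.1]{DRRS}, using one recursive call in place of two. The staircase is in the spirit of the folklore construction of path covers from matchings between consecutive random blocks (see~\cite{BDGL}).

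\section{Clean sets and good sets}

Fix $k\ge1$, an $n$-vertex graph $G=(V,E)$ and a $\mu n$-bounded incompatibility system over $G$, with $\mu>0$. Put
\[
r=k+1,\qquad L=k(k+1),\qquad \eta=24k^2\sqrt\mu .
\]
Throughout, $n$ is sufficiently large in terms of all the constants. The ``first $j$'' or ``last $j$'' terms of a sequence with fewer than $j$ terms are all of its terms.

A \emph{conflict} is a set of three vertices that spans two incompatible edges. A pair of vertices, adjacent or not, is \emph{heavy} if it lies in more than $\sqrt\mu\,n$ conflicts. A vertex set is \emph{clean} if it contains no conflict and no heavy pair. Single vertices are clean, and so are subsets of clean sets.

\begin{lemma}\label{clean}
If $S$ is clean and $|S|\le4k$, then $S\cup\{v\}$ is clean for all but at most $\eta n$ vertices $v$.
\end{lemma}

\begin{proof}
A conflict containing a vertex $x$ is determined by an edge at $x$ and an edge incompatible with it, so there are at most $2\mu n^2$ such conflicts. Each contains two pairs through $x$, so $x$ lies in at most $4\sqrt\mu\,n$ heavy pairs. Hence at most $16k\sqrt\mu\,n$ vertices form a heavy pair with a vertex of $S$. Since $S$ contains no heavy pair, at most $\binom{4k}2\sqrt\mu\,n$ vertices form a conflict with two vertices of $S$. Finally, $16k+\binom{4k}2\le24k^2$.
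\end{proof}

A \emph{$j$-walk} is a sequence of vertices $x_1x_2\dots x_\ell$ in which $x_sx_t\in E$ whenever $1\le|s-t|\le j$. A \emph{window} of a sequence is a run of at most $2k+1$ consecutive terms. A \emph{clean path} is a $k$-walk without repeated vertices in which every window is a clean set. A \emph{clean cycle} is defined in the same way for cyclic sequences. Two edges with a common vertex in the $k$-th power of a cycle lie in one window. So it suffices to find a clean cycle through all vertices.

Call a set $X\subseteq V$ \emph{$\alpha$-good} if every vertex of $G$ has at most $(\frac1r-\alpha)|X|$ non-neighbours in $X$, where a vertex counts as its own non-neighbour. The degree condition of Theorem~\ref{main} says that $V$ is $\gamma$-good. If $X$ is $\alpha$-good with $\alpha>0$, then
\begin{equation}\label{common}
\text{every set of at most $r$ vertices has at least $r\alpha|X|\ge2\alpha|X|$ common neighbours in $X$.}
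\end{equation}

\begin{lemma}\label{split}
Fix $\alpha>0$ and an integer $m\ge1$. Every $\alpha$-good set $X$ with $|X|\ge n/2$ contains $m$ disjoint $\frac\alpha2$-good sets of size $b=\lfloor|X|/m\rfloor$.
\end{lemma}

\begin{proof}
Hoeffding's inequality~\cite{H} says that if $D\subseteq X$ and $Y$ is a uniformly random $b$-subset of $X$, then $|D\cap Y|/b\ge|D|/|X|+t$ with probability at most $e^{-2t^2b}$, for any $t>0$. Choose $m$ disjoint $b$-subsets of $X$ uniformly at random. Apply the inequality with $t=\alpha/2$ to each subset and to the set of non-neighbours in $X$ of each vertex. The failure probability is at most $mne^{-\alpha^2b/2}<1$.
\end{proof}

\section{Connecting}

Define $a_0=0$ and $a_j=j(j+1+a_{j-1})$ for $j\ge1$.

\begin{lemma}\label{walks}
Let $j\ge0$ and $c>0$. Suppose that every set of at most $j+1$ vertices of $G$ has at least $cn$ common neighbours in $B\subseteq V$. Then for any $j$-walks $P$ and $Q$ in $G$, there are at least $c^{a_j}n^{j(j+1)}$ sequences $W\in B^{j(j+1)}$ such that $PWQ$ is a $j$-walk.
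\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the empty sequence works. For $j\ge1$, make the following choices in order.
\begin{itemize}
\item Choose $z\in B$ adjacent to the first $j$ terms of $Q$. There are at least $cn$ choices.
\item Choose a sequence $K_1$ of $j$ vertices of $B\cap N(z)$ such that $PK_1$ is a $j$-walk. Each new term must be adjacent to $z$ and to at most $j$ preceding terms, so there are at least $(cn)^j$ choices.
\item Choose sequences $K_2,\dots,K_j$, each of $j$ vertices of $B\cap N(z)$, such that $K_1K_2\dots K_jQ$ is a $(j-1)$-walk. Every set of at most $j$ vertices has at least $cn$ common neighbours in $B\cap N(z)$, so by induction there are at least $c^{a_{j-1}}n^{(j-1)j}$ choices.
\end{itemize}
For $K=(K_1,\dots,K_j)\in V^{j^2}$, let $Z(K)$ be the set of those $z$ for which $(z,K)$ is a possible outcome. The average of $|Z(K)|$ over $V^{j^2}$ is at least $c^{j+1+a_{j-1}}n$.

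For any $z_1,\dots,z_j\in Z(K)$, the sequence
\[
P\;K_1z_1\;K_2z_2\;\dots\;K_jz_j\;Q
\]
is a $j$-walk. Indeed, the other terms within distance $j$ of $z_i$ belong to $K$ or to the first $j$ terms of $Q$, so they are adjacent to $z_i$. Any remaining pair of terms at distance at most $j$ lies in $PK_1$, or lies in $Q$, or is at distance at most $j-1$ in $K_1\dots K_jQ$. By convexity, the number of sequences $W=K_1z_1\dots K_jz_j$ obtained is
\[
\sum_K|Z(K)|^j\ge n^{j^2}\bigl(c^{j+1+a_{j-1}}n\bigr)^j=c^{a_j}n^{j(j+1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{connect}
Suppose that every set of at most $r$ vertices of $G$ has at least $cn$ common neighbours in $B$, where $c>0$ and $\eta\le c^{a_k}/(3L)$. Let $P$ and $Q$ be clean paths avoiding $B$. If they are disjoint, then $PWQ$ is a clean path for some $W\in B^L$. If $P=Q$ has at least $2k$ vertices, then $PW$ is a clean cycle for some $W\in B^L$.
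\end{lemma}

\begin{proof}
Choose $W\in V^L$ uniformly at random. By Lemma~\ref{walks}, with probability at least $c^{a_k}$ we have that $W\in B^L$ and $PWQ$ is a $k$-walk.

Reveal $W$ from left to right. While all windows so far are clean, Lemma~\ref{clean}, applied to the last $2k$ terms, shows that the next term creates an unclean window with probability at most $\eta$. So $PW$ has an unclean window with probability at most $L\eta$. Revealing $W$ from right to left gives the same bound for $WQ$. Also, $W$ repeats a vertex with probability at most $L^2/n$.

Since $2L\eta+L^2/n<c^{a_k}$, some $W\in B^L$ makes both $PW$ and $WQ$ clean paths. As $L\ge2k$, every window of the required path or cycle is a window of $PW$ or of $WQ$.
\end{proof}

\section{Covering}

We first find one long clean path. Note that the hypothesis asks less of $U_j$ when $j$ is small.

\begin{lemma}\label{long}
Fix $0<\eps<1$ and an integer $m\ge1$, and suppose that $\eta\le\eps^r/2$. Let $U_0,\dots,U_k$ be disjoint sets such that, for each $j$, any $j$ vertices have at least $2\eps n$ common neighbours in $U_j$ (for $j=0$ this means $|U_0|\ge2\eps n$). Then there is a clean path consisting of exactly $m$ vertices from each $U_j$.
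\end{lemma}

\begin{proof}
Choose $x_0\in U_0,\dots,x_k\in U_k$ in this order, so that the chosen vertices always form a clean clique. By Lemma~\ref{clean}, each step has at least $(2\eps-\eta)n\ge\eps n$ choices. This gives a family of at least $\eps^rn^r$ clean cliques, each with one vertex in every $U_j$.

While some $k$-set lies in at least one but fewer than $\eps^rn$ cliques of the family, delete all cliques containing it. Each $k$-set is treated at most once, so fewer than $n^k\cdot\eps^rn$ cliques are deleted, and some clique survives.

Start with a surviving clique $x_0\dots x_k$. Repeatedly append a vertex that forms a surviving clique with the last $k$ vertices. These $k$ vertices already lie in a surviving clique, so there are at least $\eps^rn$ candidates. Fewer than $rm$ of them have been used, and at most $\eta n$ create an unclean window. We can therefore continue until we have a clean path on $rm$ vertices. It visits $U_0,\dots,U_k$ cyclically.
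\end{proof}

\begin{lemma}\label{cover}
Fix $\alpha>0$ and an integer $m\ge2/\alpha$, and suppose that $\eta\le\frac12(6m^2)^{-r}$. Then every $\alpha$-good set $U$ with $|U|\ge n/2$ can be partitioned into at most $(r+1)n/m$ clean paths.
\end{lemma}

\begin{proof}
Note that $\alpha\le1/r$, so $m>r$. By Lemma~\ref{split}, $U$ contains disjoint $\frac\alpha2$-good sets $B_1,\dots,B_m$, called \emph{blocks}, of size $b=\lfloor|U|/m\rfloor\ge n/(3m)$. Let $q$ be the largest multiple of $m$ with $rq\le b-b/m$. Then
\[
q\ge\frac br-\frac b{rm}-m\ge\frac br-\frac bm\ge\Bigl(\frac1r-\frac\alpha2\Bigr)b,
\]
so every vertex has at most $q$ non-neighbours in each block.

We proceed in rounds $i=1,\dots,m-k$. In round $i$ we remove $q/m$ clean paths, one after another, each consisting of $m$ vertices from each of $B_i,\dots,B_{i+k}$. Thus a round takes $q$ vertices from each of its $r$ blocks.

To see that this is possible, consider any moment of round $i$, and let $U_j$ be what remains of $B_{i+j}$, for $0\le j\le k$. This block was untouched before round $i+j-k$. It has therefore taken part in at most $r-j$ rounds, including the current one. This gives the staircase
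\[
|U_j|\ge b-(r-j)q\ge jq+\frac bm\qquad(0\le j\le k).
\]
Hence any $j$ vertices have at least $b/m\ge n/(3m^2)$ common neighbours in $U_j$. Lemma~\ref{long}, with $\eps=1/(6m^2)$, supplies the next path.

In total we remove at most $n/(rm)$ paths, and they cover
\[
(m-k)rq\ge(m-k)\Bigl(b-\frac bm-rm\Bigr)\ge(m-r)b-rm^2
\]
vertices. Since $|U|<mb+m$, at most $rb+rm^2+m$ vertices of $U$ remain. Make each of them a one-vertex path. As $b\le n/m$, the number of paths is at most $(r+\frac1r)\frac nm+rm^2+m\le(r+1)\frac nm$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Set
\[
h=\Bigl\lceil\frac{10k}\gamma\Bigr\rceil,\qquad
c=\frac\gamma{2h},\qquad
m=\Bigl\lceil\frac{2L(r+1)}c\Bigr\rceil,\qquad
\eta=\min\Bigl\{\frac{c^{a_k}}{3L},\ \frac1{2(6m^2)^r}\Bigr\},
\]
and $\mu=\bigl(\eta/(24k^2)\bigr)^2$. Then $\eta\le\gamma/2$ and $m\ge4/\gamma$. For fixed $k$, the number $1/\mu$ is bounded by a polynomial in $1/\gamma$. Since $\gamma<1/2$, we have $\mu\ge\gamma^C$ for some $C=C(k)$. So it suffices to find a spanning clean cycle when $V$ is $\gamma$-good and the system is $\mu n$-bounded.

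\paragraph{Step 1: reservoir and absorbing path.}
By Lemma~\ref{split} there is a $\frac\gamma2$-good set $R$ of size $\lfloor n/h\rfloor$. Note that $(4k+1)|R|\le\gamma n/2$. We build a clean path $A$ in $V\setminus R$ as a concatenation of segments $A_v$, one for each $v\in R$, such that
\begin{equation}\label{segment}
|A_v|=4k,\qquad A_v\subseteq N(v),\qquad A_v\cup\{v\}\text{ is clean}.
\end{equation}
Choose the vertices of $A$ one at a time. The next vertex of $A_v$ must be adjacent to $v$ and to the last $k$ vertices chosen. By~\eqref{common} there are at least $2\gamma n$ candidates. At most $\gamma n/2$ of them lie in $R$ or have been used. Now apply Lemma~\ref{clean} to two clean sets: the last $2k$ vertices chosen, and $v$ together with the part of $A_v$ chosen so far. This excludes at most $2\eta n\le\gamma n$ further candidates, so a choice is always available.

\paragraph{Step 2: covering.}
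Let $U=V\setminus(R\cup A)$, so that $|U|\ge(1-\frac\gamma2)n$. Since $\frac1r-\gamma\le(\frac1r-\frac\gamma2)(1-\frac\gamma2)$, the set $U$ is $\frac\gamma2$-good. By Lemma~\ref{cover}, partition $U$ into at most $(r+1)n/m$ clean paths.

\paragraph{Step 3: connecting.}
Starting from $A$, append these paths one at a time, and then close the resulting path into a cycle. For each connection use Lemma~\ref{connect}, with $B$ the set of vertices of $R$ not yet used. To check its hypothesis, note that all the connections together use at most
\[
L\Bigl(\frac{(r+1)n}m+1\Bigr)\le\frac{cn}2+L
\]
vertices. By~\eqref{common}, every set of at most $r$ vertices has at least $\gamma|R|\ge2cn-1$ common neighbours in $R$, and hence always at least $cn$ in $B$. We obtain a clean cycle that covers $V\setminus R$ and contains $A$ as a run of consecutive vertices.

\paragraph{Step 4: absorbing.}
Insert each unused vertex $v\in R$ in the middle of its segment $A_v$. The $2k$ vertices on either side of $v$ then belong to $A_v$. By~\eqref{segment}, $v$ is adjacent to all of them, and every window containing $v$ is clean. A window with no inserted vertex is a window of the old cycle. Two old vertices now at distance at most $k$ were at distance at most $k$ before, so they are adjacent. The result is a clean cycle through all vertices, which gives a compatible $k$-th power of a Hamilton cycle in $G$.\qed

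\end{document}
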